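# Asymmetric transverse momentum broadening to all orders in the inhomogeneity of the medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse momentum asymmetry $A_N$ used in gradient jet tomography is known analytically only to low orders in the gradients or in the strength of the inhomogeneity. We treat it to all orders within the local dipole approximation. We derive exact formulas that express $A_N$ and the third moment as weighted averages of the gradient of the jet transport coefficient $\hat q$, and show that the expansion for a Gaussian-like inhomogeneity converges for every density excess. For a static medium that varies in one transverse direction, a random change of time solves the evolution. For any such profile with finite $\int\hat q\,dX$, the final spectrum along that direction is a Kummer function and $A_N=2I_u(\frac16,\frac16)-1$. Here $I_u$ is the regularized incomplete beta function and $u$ is the fraction of the integral on one side of the production point. For a bell-shaped profile, $A_N$ is obtained at all propagation times $T$ as a single integral. For a localized two-dimensional inhomogeneity on top of a uniform medium, $A_N$ does not saturate but decays like $T^{-3/2}$. The coefficient is fixed by the third moment, which obeys a Coulomb law at large distance whatever the strength of the inhomogeneity.

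## I. Introduction

Energetic partons produced in heavy-ion collisions scatter repeatedly in the quark-gluon plasma before they fragment into jets. The resulting energy loss and momentum broadening [1] are controlled by the jet transport coefficient $\hat q$, the squared transverse momentum acquired per unit length [2]. If $\hat q$ varies across the direction of propagation, the broadening is asymmetric. Gradient jet tomography uses this asymmetry to locate the production point of the jet [3,4].

Analytical calculations of the effect have been perturbative in the inhomogeneity. Fu, Casalderrey-Solana and Wang [5] formulated it as a path integral for the Wigner distribution and evaluated it to first order in the height $\delta$ of a Gaussian-like density excess. They found that $A_N$ is linear in the production point, and argued that it decreases with the parton energy and saturates at late time.

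The first order in gradients was obtained in the opacity expansion [6] and then to all orders in opacity [7]. Reference [8] derived a general master equation and expanded it to second order in gradients, where nonlocal terms appear; these were studied numerically in Ref. [9]. Most recently, Carrió, Mayo López and Pablos [10] treated a medium with sharp boundaries to first order in its difference from a uniform brick, and compared the result with a numerical solution.

Neither expansion parameter has to be small. In a fireball, $\hat q$ falls from its central value to zero. For the parameters of Ref. [5] the parton also diffuses sideways by about 5 fm, which is the size of the inhomogeneity itself.

In this study we keep the local dipole approximation of Ref. [5] and remove the expansion in the inhomogeneity. Several tools come from other fields. Belan et al. [11] used the integral of the noise strength as a coordinate in the stationary problem of a randomly accelerated particle. Exit from a uniform interval was solved for that particle by Lachal [12] and by Bicout and Burkhardt [13]. We also use a known Gaussian determinant [14], Levi's parametrix method [15], and Gaussian bounds for kinetic equations [16]. To our knowledge, the resulting all-order statements about jet broadening are new.

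This paper is organized as follows. In Sec. II we derive exact formulas for the asymmetry in a general medium and a convergent expansion of the Wigner distribution. In Sec. III we solve the evolution in a stratified medium. In Sec. IV we obtain the late-time asymmetry near a localized inhomogeneity, and in Sec. V we summarize. Technical steps are given in the appendices.

## II. Propagation of a parton in an inhomogeneous medium

### A. Evolution of the Wigner distribution

Consider a parton of energy $\omega$ produced at $t=0$ at the transverse position $\mathbf x$ with zero transverse momentum. In the local dipole approximation, two Wilson lines with separation $\mathbf r$ and midpoint $\mathbf R$ have the correlator $\exp[-\frac14\int dt\,\hat q(t,\mathbf R)\,\mathbf r^2]$.

The Wigner distribution is then an average over trajectories with $\omega\ddot{\mathbf R}=\boldsymbol\xi$ [5]. In each time step $\epsilon$ the force has the normalized weight $(\epsilon/\pi\hat q)\exp(-\epsilon\boldsymbol\xi^2/\hat q)$, with $\hat q$ evaluated at a position fixed by the earlier steps. This is the discretized form of

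$$
d\mathbf R=\frac{\mathbf p}{\omega}\,dt,\qquad d\mathbf p=\sqrt{\hat q(t,\mathbf R)/2}\;d\mathbf B, \tag{1}
$$

where $\mathbf B$ is a standard planar Brownian motion. The Wigner distribution, normalized to one, therefore obeys

$$
\Big(\partial_t+\frac{\mathbf p}{\omega}\cdot\nabla_{\mathbf R}\Big)\mathcal W=\frac{\hat q(t,\mathbf R)}{4}\nabla_{\mathbf p}^2\mathcal W . \tag{2}
$$

For a smooth function $U(t,\mathbf R,\mathbf p)$, Itô's formula gives

$$
\langle U\rangle_T=U(0,\mathbf x,\mathbf 0)+\int_0^T dt\,\big\langle(\partial_t+\mathcal L)U\big\rangle_t,\qquad
\mathcal L=\frac{\mathbf p}{\omega}\cdot\nabla_{\mathbf R}+\frac{\hat q}{4}\nabla_{\mathbf p}^2 . \tag{3}
$$

In this section and in Sec. IV we assume that $\hat q$ is continuous, has a bounded continuous transverse gradient, and satisfies $0<q_-\le\hat q\le q_+$. The contrast $q_+/q_-$ is arbitrary.

Since $\hat q$ does not depend on $\mathbf p$, Eq. (2) is in divergence form. Its fundamental solution thus obeys the Gaussian upper bound [16]

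$$
\mathcal W(t,\mathbf R,\mathbf p)\le\frac{C}{t^4}\exp\Big[-c\,\frac{(\mathbf R-\mathbf x)^2}{t^3}-c\,\frac{\mathbf p^2}{t}\Big], \tag{4}
$$

where $C$ and $c$ depend only on $q_\pm$ and $\omega$. The bound holds for all $t>0$, because rescaling $(t,\mathbf R,\mathbf p)$ by $(a^2,a^3,a)$ leaves these parameters unchanged. Below, $C$ denotes constants that may change from line to line.

We study the transverse asymmetry along a fixed axis and the third moment,

$$
A_N=\langle\operatorname{sign}p_x\rangle_T,\qquad \mathbf S=\langle\mathbf p^2\,\mathbf p\rangle_T . \tag{5}
$$

### B. Exact gradient formulas

Let

$$
\Delta(t,\mathbf R)=\int_t^T dt'\,\hat q(t',\mathbf R) \tag{6}
$$

be the broadening that the parton would still acquire if it stayed at $\mathbf R$. Both $U=\operatorname{erf}(p_x/\sqrt\Delta)$ and $U=(\mathbf p^2+2\Delta)p_x$ are annihilated by $\partial_t+\frac14\hat q\nabla_{\mathbf p}^2$, and both vanish at $\mathbf p=0$. Only the streaming term then survives in Eq. (3), and we find

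$$
A_N=-\frac{1}{\sqrt\pi\,\omega}\int_0^T dt\,\Big\langle \frac{p_x\,\mathbf p\cdot\nabla\Delta}{\Delta^{3/2}}\,e^{-p_x^2/\Delta}\Big\rangle_t, \tag{7}
$$

$$
S_x=\frac{2}{\omega}\int_0^T dt\,\big\langle p_x\,\mathbf p\cdot\nabla\Delta\big\rangle_t . \tag{8}
$$

The limit $t\to T$ in Eq. (7) is harmless. The integrand is bounded by $|\mathbf p|\max|\nabla\hat q|/q_-$, and $p_x(T)\ne0$ almost surely by Eq. (4).

Suppose that $\hat q$ depends only on $t$ and on $X\equiv R_x$. Then $p_x\,\mathbf p\cdot\nabla\Delta=p_x^2\,\partial_X\Delta$, so the gradient enters both formulas with a weight of definite sign. If $\hat q$ is nondecreasing in $X$, it follows that

$$
A_N\le0\le S_x
$$

for every time, energy and contrast. Most partons move toward the dilute side, while the third moment points toward the dense side. This holds also in an expanding medium.

For a static medium, evaluating the averages with $\hat q$ frozen at $\mathbf x$ gives the leading order in gradients,

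$$
A_N\simeq-\frac{T^{3/2}\,\partial_x\hat q}{12\,\omega\sqrt{\pi\hat q}},\qquad S_x\simeq\frac{T^3\,\hat q\,\partial_x\hat q}{6\omega}. \tag{9}
$$

### C. A convergent expansion

From now on the medium is static. Write $\zeta=(\mathbf R,\mathbf p)$. In a uniform medium with coefficient $q$, the propagator over a time $s$ is [3,5]

$$
K_q(s;\zeta,\zeta')=\frac{12\omega^2}{\pi^2q^2s^4}\,e^{-\mathcal Q/q},\qquad \mathcal Q=\frac{\mathbf a^2+\mathbf b^2}{s}, \tag{10}
$$

with $\mathbf a=\mathbf p'-\mathbf p$ and $\mathbf b=\sqrt{12}\,[\omega(\mathbf R'-\mathbf R)/s-(\mathbf p+\mathbf p')/2]$.

Following Levi's method [15], we freeze the coefficient at the end point and define

$$
Z=K_{\hat q(\mathbf R')},\qquad H=(\mathcal L-\partial_s)Z=\tfrac14\big[\hat q(\mathbf R)-\hat q(\mathbf R')\big]\nabla_{\mathbf p}^2Z . \tag{11}
$$

Let $\otimes$ denote convolution in time and phase space. In Appendix A we show that

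$$
\mathcal W=\sum_{n=0}^\infty Z\otimes H^{\otimes n}. \tag{12}
$$

After $N$ terms, the error in the average of any observable of modulus at most one is bounded by

$$
\frac{C^{N+1}\varepsilon^N}{\sqrt{N!}},\qquad \varepsilon=\frac{\max|\nabla\hat q|}{q_-}\,\frac{\sqrt{q_+T^3}}{\omega}, \tag{13}
$$

where $C$ depends only on the contrast. The series converges for every $\varepsilon$.

Appendix A also allows $\hat q$ to be complex. For the profile of Ref. [5],

$$
\hat q(\mathbf R)=\frac{\hat q_0}{1-\delta\,e^{-\mathbf R^2/\sigma^2}}, \tag{14}
$$

it shows that $A_N$ is holomorphic in the half plane $\operatorname{Re}\delta<1$. The expansion in $\delta$, whose first term was computed in Ref. [5], therefore converges for all $|\delta|<1$ at every finite $T$. This range includes every density excess that Eq. (14) can describe.

## III. Spectra in a stratified medium

### A. Solution by a change of time

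Let $\hat q=\hat q(X)$ be continuous and positive on an interval, which may be infinite, and zero outside it. The parton starts at a point $X=x$ inside the interval. We introduce a new time and a new coordinate,

$$
\theta(t)=\frac12\int_0^t dt'\,\hat q(X(t')),\qquad \chi(X)=\frac\omega2\int^X dX'\,\hat q(X'). \tag{15}
$$

The two components of $\mathbf p$ are orthogonal continuous martingales with the same quadratic variation $\theta$. As a function of $\theta$, the momentum is therefore a standard planar Brownian motion [17]. Moreover, $d\chi=\frac12\hat q\,p_x\,dt=p_x\,d\theta$. Until the parton leaves the medium, the solution of Eq. (1) is thus

$$
\mathbf p=\mathbf B(\theta),\qquad \chi=\chi(x)+\int_0^\theta B_x\,d\theta',\qquad t=\int_0^\theta\frac{2\,d\theta'}{\hat q(X(\chi(\theta')))} . \tag{16}
$$

The profile has dropped out of the motion of $(\chi,\mathbf p)$. It enters only through the relation between $t$ and $\theta$.

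### B. Final spectrum for an arbitrary profile of finite integral

Suppose that $Q=\int\hat q\,dX$ is finite, and define

$$
u=\frac1Q\int_{-\infty}^x dX\,\hat q(X),\qquad \nu=\frac{4|p_x|^3}{9\omega Q}. \tag{17}
$$

The coordinate $\chi$ now ranges over an interval of length $\omega Q/2$, whose end it reaches at a finite value $\theta_e$. If the medium has an edge on that side, the parton leaves it and streams freely. If it has none, $X$ tends to infinity, which takes an infinite time $t$. In both cases $\mathbf p(T)\to\mathbf B(\theta_e)$ as $T\to\infty$.

The final $p_x$ is therefore the exit velocity of a randomly accelerated particle from a uniform interval [12]. Appendix B derives its law in the form we need. For $p_x>0$ the spectrum is $dN/dp_x=3\nu P_u(\nu)/|p_x|$, with

$$
P_u(\nu)=\frac{3\,\Gamma(\frac13)}{\pi\,\Gamma(\frac16)}\;\frac{u^{1/6}}{(1-u)^{5/6}}\;\nu^{-1/6}e^{-\nu}\;{}_1F_1\Big(1;\frac76;-\frac{u\,\nu}{1-u}\Big). \tag{18}
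$$

For $p_x<0$ one replaces $u$ by $1-u$.

The spectrum is far from Gaussian. It vanishes like $|p_x|^{3/2}$ at the origin, and its tail is governed by $\exp(-4|p_x|^3/9\omega Q)$. The ratio of the yields at $+|p_x|$ and $-|p_x|$ tends to $u/(1-u)$ at small momentum and to $(1-u)/u$ at large momentum.

Integrating Eq. (18) gives the exit probability of Refs. [12,13], and hence

$$
A_N(\infty)=2I_u\big(\tfrac16,\tfrac16\big)-1,\qquad
I_u\big(\tfrac16,\tfrac16\big)=\frac{1}{B(\frac16,\frac16)}\int_0^u\frac{dw}{[w(1-w)]^{5/6}} . \tag{19}
$$

The final asymmetry is independent of the parton energy and of the normalization of $\hat q$. It depends on the profile only through $u$, and it increases strictly from $-1$ to $1$ across the medium. Near $u=\frac12$ its slope is $2^{8/3}/B(\frac16,\frac16)\approx0.55$. For $\hat q\propto e^{-X^2/\sigma^2}$, for example, $A_N(\infty)\approx0.31\,x/\sigma$ near the center.

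For the third moment we use the martingale $\mathbf p^2p_x-4\chi$. Whatever its starting point, $\chi$ has a probability bounded away from zero of leaving the interval within a unit of $\theta$. Hence $\theta_e$ has an exponential tail, and optional stopping gives

$$
S_x(\infty)=2\omega Q\big[I_u\big(\tfrac16,\tfrac16\big)-u\big]. \tag{20}
$$

Equations (19) and (20) solve the tomographic problem for these media. The asymmetry determines $u$, and the third moment then determines $Q$, provided $u\neq\frac12$. If the dependence on $x$ is known, the profile follows as $\hat q(x)=Q\,du/dx$.

### C. A bell-shaped medium at finite time

The last relation in Eq. (16) is a quadratic functional of a Gaussian process whenever $1/\hat q$ is quadratic in $\chi$. This selects the profile

$$
\hat q=\frac{\hat q_0}{1+\eta^2},\qquad X=\sigma\Big(\eta+\frac{\eta^3}{3}\Big), \tag{21}
$$

that is, $\eta=2\sinh[\frac13\operatorname{arsinh}(3X/2\sigma)]$. Near the center it agrees with $\hat q_0e^{-X^2/\sigma^2}$ to order $X^2$. At large distance it falls as $|X|^{-2/3}$, so its contrast is infinite.

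We measure momentum in units of $p_*=(\omega\hat q_0\sigma/2)^{1/3}$, $\theta$ in units of $p_*^2$, and time in units of $t_*=(2\omega^2\sigma^2/\hat q_0)^{1/3}$. With $\mathbf v=\mathbf p/p_*$ and $\tau=t/t_*$, Eq. (16) becomes

$$
\mathbf v=\mathbf B(\theta),\qquad \eta=\eta_0+\int_0^\theta B_x\,d\theta',\qquad \tau(\theta)=\int_0^\theta(1+\eta^2)\,d\theta', \tag{22}
$$

where $\eta_0=\eta(x)$.

Let $\lambda=2\kappa^4$ be the Laplace variable conjugate to $\tau$, set $z=\kappa\theta$, and define

$$
\begin{aligned}
D&=\tfrac12(\cosh^2z+\cos^2z),\\
E&=\sinh z\cosh z+\sin z\cos z,\\
F&=\cosh z\sin z-\sinh z\cos z .
\end{aligned} \tag{23}
$$

The weighted density $\rho_\theta(\mathbf v)=\langle e^{-\lambda\tau(\theta)}\delta^2(\mathbf v-\mathbf B(\theta))\rangle$ is a Gaussian path integral. As shown in Appendix C,

$$
\rho_\theta(\mathbf v)=\frac{e^{-\lambda\theta-\lambda V\eta_0^2}}{2\pi\sqrt{DV\theta}}\exp\Big[-\frac{(v_x-m\eta_0)^2}{2V}-\frac{v_y^2}{2\theta}\Big], \tag{24}
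$$

with $V=E/(2\kappa D)$ and $m=-\kappa F/D$.

We now apply Itô's formula to $e^{-\lambda\tau(\theta)}\phi(\mathbf B(\theta))$, for any $\phi$ that is bounded together with its first two derivatives. Integrating over all $\theta$ gives

$$
\lambda\int_0^\infty d\tau\,e^{-\lambda\tau}\langle\phi(\mathbf v)\rangle_\tau=\phi(\mathbf 0)+\frac12\int_0^\infty d\theta\int d^2\mathbf v\,\rho_\theta(\mathbf v)\,\nabla^2\phi(\mathbf v). \tag{25}
$$

Equations (24) and (25) determine the full two-dimensional spectrum at all times.

For the asymmetry we take $\phi=\operatorname{erf}(v_x/\epsilon)$ and let $\epsilon\to0$. The $\mathbf v$ integral, with its factor $\frac12$, becomes $-\int dv_y\,\partial_{v_x}\rho_\theta$ at $v_x=0$. The limit is dominated by a multiple of the integrable function $|F|E^{-3/2}$. Using $E^2+F^2=2D(\sinh^2z+\sin^2z)$, we obtain

$$
\lambda\int_0^\infty d\tau\,e^{-\lambda\tau}A_N=\frac{2\eta_0}{\sqrt\pi}\,\kappa^{3/2}\int_0^\infty dz\,\frac{F}{E^{3/2}}\,e^{-\kappa^3h(z)}, \tag{26}
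$$

where

$$
h(z)=2z+2\eta_0^2\,\frac{\sinh^2z+\sin^2z}{E}.
$$

The variable $\lambda$ now appears only through powers, and the transform can be inverted. The Wright function

$$
\Psi(y)=\sum_{k=0}^\infty\frac{(-y)^k}{k!\,\Gamma(\frac58-\frac{3k}4)}
$$

is positive and bounded for $y\ge0$, and $\tau^{-3/8}\Psi(b\,\tau^{-3/4})$ has the Laplace transform $\lambda^{-5/8}e^{-b\lambda^{3/4}}$ [18]. Therefore, with $\tau=T/t_*$,

$$
A_N=\frac{2\eta_0}{\sqrt\pi\,(2\tau)^{3/8}}\int_0^\infty dz\,\frac{F(z)}{E(z)^{3/2}}\;\Psi\Big(\frac{h(z)}{(2\tau)^{3/4}}\Big). \tag{27}
$$

This expression is exact for every production point, energy and time.

As a check, early times are governed by small $z$, where $F\simeq2z^3/3$, $E\simeq2z$ and $h\simeq2z(1+\eta_0^2)$. Equation (26) then gives

$$
A_N\simeq\frac{\eta_0\,\tau^{3/2}}{3\sqrt{2\pi}\,(1+\eta_0^2)^{5/2}},
$$

which is Eq. (9) for the profile (21).

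At late times, $\tau^{3/8}A_N$ tends to a constant multiple of $\eta_0$. The asymmetry dies out in this medium, for which $Q$ is infinite.

## IV. Transverse asymmetry near a localized inhomogeneity

We return to two transverse dimensions and take $\hat q=\hat q_0+\delta\hat q(\mathbf R)$. The function $\delta\hat q$ is smooth and decreases rapidly together with its derivatives, but it need not be small. Equation (14) is an example for every $\delta<1$.

Let $\Delta_0=\hat q_0(T-t)$. Choosing $U=\operatorname{erf}(p_x/\sqrt{\Delta_0})$ and $U=\mathbf p^2\mathbf p$ in Eq. (3), and using $\langle\mathbf p\rangle=0$, we have

$$
A_N=-\frac1{\sqrt\pi}\int_0^T\frac{dt}{\Delta_0^{3/2}}\big\langle\delta\hat q\;p_x\,e^{-p_x^2/\Delta_0}\big\rangle_t,\qquad
\mathbf S=2\int_0^Tdt\,\langle\delta\hat q\;\mathbf p\rangle_t . \tag{28}
$$

Taking the averages in the uniform medium reproduces the first-order results of Ref. [5]. For the exact averages, Eq. (4) gives

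$$
\big\langle|\delta\hat q|\,|\mathbf p|^k\big\rangle_t\le C\min\big(t^{k/2},\,t^{k/2-3}\big). \tag{29}
$$

The case $k=1$ shows that the third moment saturates, $\mathbf S=\mathbf S^\infty+O(T^{-3/2})$.

For the asymmetry we split the integral at $T/2$. When $t<T/2$,

$$
\big|\Delta_0^{-3/2}e^{-p_x^2/\Delta_0}-(\hat q_0T)^{-3/2}\big|\le C\,T^{-5/2}(t+p_x^2).
$$

By Eq. (29), $\langle|\delta\hat q|\,|\mathbf p|\,(t+\mathbf p^2)\rangle_t$ is integrable over all $t$. This part therefore equals $-S_x^\infty/[2\sqrt\pi(\hat q_0T)^{3/2}]$ up to $O(T^{-5/2})$.

When $t>T/2$, Eq. (4) gives $\langle|\delta\hat q\,p_x|e^{-p_x^2/\Delta_0}\rangle_t\le C\,T^{-7/2}\Delta_0$, so this part is $O(T^{-3})$. Altogether,

$$
A_N=-\frac{S_x^\infty}{2\sqrt\pi\,(\hat q_0T)^{3/2}}+O(T^{-5/2}). \tag{30}
$$

The saturation described in Ref. [5] thus holds for the third moment but not for $A_N$, which tends to zero at any contrast. The same decay is contained in the first-order integral of that paper, whose momentum width grows with $T$. Physically, the inhomogeneity imprints a finite third moment, and the uniform medium then keeps widening the distribution.

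In Appendix D we show that the coefficient is

$$
\mathbf S^\infty(\mathbf x)=-\frac\omega\pi\int d^2\mathbf R\;\delta\hat q(\mathbf R)\,\frac{\mathbf x-\mathbf R}{|\mathbf x-\mathbf R|^2}+\boldsymbol{\mathcal E}(\mathbf x), \tag{31}
$$

with

$$
|\boldsymbol{\mathcal E}|\le C\,\|\delta\hat q\|\int d^2\mathbf R\,|\delta\hat q(\mathbf R)|\Big(|\mathbf x-\mathbf R|^{-4/3}+|\mathbf x-\mathbf R|^{-7/6}\Big). \tag{32}
$$

Here $\|\delta\hat q\|=\sup_{\mathbf k}(1+k)^3|\widetilde{\delta\hat q}(\mathbf k)|$, and the tilde denotes the Fourier transform.

The first term in Eq. (31) is the two-dimensional Coulomb field of $\delta\hat q$. The remainder is of second order for a weak inhomogeneity. For a strong one it still falls off faster than $1/|\mathbf x|$, so the Coulomb law at large distance holds to all orders.

For the profile (14), $\int d^2\mathbf R\,\delta\hat q=-\pi\sigma^2\hat q_0\ln(1-\delta)$. For $\mathbf x=(x,0)$ and large $x>0$, we then have for every $\delta<1$

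$$
\lim_{T\to\infty}(\hat q_0T)^{3/2}A_N=\frac{\omega\hat q_0\sigma^2}{2\sqrt\pi\,x}\,\ln\frac1{1-\delta}+O(x^{-7/6}). \tag{33}
$$

In particular, the exponent in Eq. (30) is sharp.

The late-time asymmetry grows with the energy. This reflects an exact scaling: the substitution $t=\omega^{2/3}t'$, $\mathbf p=\omega^{1/3}\mathbf p'$ removes $\omega$ from Eq. (1) for any static medium. Hence $A_N$ depends on $T$ and $\omega$ only through $T^3/\omega^2$. Raising the energy delays the asymmetry but leaves its largest value over time unchanged.

For Eq. (30) to be of physical use, the parton must have left the inhomogeneity while its deflection angle is still small. This requires $(\omega^2\sigma^2/\hat q_0)^{1/3}\ll T\ll\omega^2/\hat q_0$, a window that exists when $\omega^2\gg\hat q_0\sigma$.

## V. Summary

We have studied asymmetric transverse momentum broadening without assuming that the inhomogeneity is weak or slowly varying. Equations (7) and (8) express the asymmetry and the third moment exactly through the gradient of $\hat q$. They fix the signs of both in any monotonic stratified medium. The expansion begun in Ref. [5] converges over the whole range of density excess in that model.

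For static stratified media, we obtained the final spectrum along the gradient for every profile of finite integral, Eq. (18), and the asymmetry at all times for a bell-shaped profile, Eq. (27). In the first case the asymmetry saturates at an energy-independent value that measures the fraction of the medium on either side of the production point. For a localized inhomogeneity in a uniform medium it instead decays like $T^{-3/2}$, with the coefficient given by Eqs. (30)–(33).

These results are exact within the local dipole approximation. They do not include the hard-scattering tail of the collision kernel, the nonlocal terms of Refs. [8–10], energy loss or flow. For a general two-dimensional profile at finite time we have a convergent series, not a closed form. The closed forms can serve as benchmarks for transport calculations of gradient tomography.

## Appendix A: Convergence of the expansion

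Apply Eq. (3) to $U(t,\zeta)=\int d\zeta'\,Z(T-t;\zeta,\zeta')\phi(\zeta')$, where $\phi$ is continuous with compact support. This function tends to $\phi$ as $t\to T$, so $\mathcal W=Z+\mathcal W\otimes H$. Iterating,

$$
\mathcal W=\sum_{n=0}^{N-1}Z\otimes H^{\otimes n}+\mathcal W\otimes H^{\otimes N}. \tag{A1}
$$

To estimate the terms we allow $\hat q$ to be complex, with $\operatorname{Re}(1/\hat q)\ge2/\Lambda$, $|1/\hat q|\le M$ and $|\nabla\hat q|\le L$. From Eq. (10),

$$
|\nabla_{\mathbf p}\mathcal Q|^2\le\frac{16\mathcal Q}{s},\qquad \nabla_{\mathbf p}^2\mathcal Q=\frac{16}{s},\qquad |\mathbf R'-\mathbf R|\le\frac s\omega\Big(|\mathbf p|+\sqrt{s\mathcal Q/3}\Big).
$$

Also $|Z|\le M^2\Lambda^2e^{-\mathcal Q/\Lambda}K_\Lambda$. The extra exponential absorbs all powers of $\mathcal Q$, and so

$$
|Z|\le CK_\Lambda,\qquad |H|\le C\,\frac{LM}{\omega}\big(|\mathbf p|+\sqrt{\Lambda s}\big)K_\Lambda, \tag{A2}
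$$

with $C$ depending only on $M\Lambda$.

A product of kernels $K_\Lambda$ is the joint law of a trajectory in a uniform medium. Let $p_{\max}$ be the largest $|\mathbf p|$ along this trajectory up to time $T$. It is the maximum of a Brownian motion, so $\langle p_{\max}^n\rangle\le(C\sqrt{\Lambda T})^n\sqrt{n!}$. The ordered time integrals have volume $T^n/n!$. Hence

$$
\int d\zeta'\,\big|Z\otimes H^{\otimes n}\big|\le\frac{C^{n+1}}{\sqrt{n!}}\Big(\frac{LM\sqrt{\Lambda T^3}}{\omega}\Big)^n. \tag{A3}
$$

For real $\hat q$ we take $\Lambda=2q_+$ and $M=1/q_-$. In the remainder of Eq. (A1), the first part of the trajectory follows Eq. (1). The momentum is still a continuous martingale whose components have quadratic variation at most $\Lambda T/2$, so the same bound applies. This proves Eqs. (12) and (13).

For the profile (14),

$$
\operatorname{Re}(1/\hat q)\ge\min(1,\,1-\operatorname{Re}\delta)/\hat q_0 .
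$$

The constants $\Lambda$, $M$ and $L$ can thus be chosen uniformly on compact subsets of $\operatorname{Re}\delta<1$. Each term of Eq. (12), integrated against a bounded observable, is holomorphic there. The series converges locally uniformly, so its sum is holomorphic too.

## Appendix B: The final spectrum

Choose units in which $\omega Q/2=1$. Then $\chi$ starts at $u$ in the interval $(0,1)$, and $\nu=2|p_x|^3/9$.

Sample $\chi$ at the inverse local time of $B_x$ at zero. The sampled process has independent, stationary, symmetric increments. Local time scales as $p_x$ and $\chi$ scales as $p_x^3$, so this process is symmetric stable with index $\frac13$ [19].

Such a process leaves $(0,1)$ by a jump from the interior. It lands at $1+\ell$, with $\ell>0$, with density [20]

$$
\frac1{2\pi}\,\frac{[u(1-u)]^{1/6}}{[\ell(1+\ell)]^{1/6}\,(1-u+\ell)}. \tag{B1}
$$

Between zeros of $B_x$ the coordinate $\chi$ is monotonic. It therefore exits during the excursion that produces this jump. The overshoot $\ell$ is the area swept by $B_x$ between $\theta_e$ and its next zero. Given the exit momentum, this area has the density [21]

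$$
\frac{\nu^{1/3}}{\Gamma(\frac13)}\,\ell^{-4/3}e^{-\nu/\ell}. \tag{B2}
$$

By the strong Markov property, Eq. (B1) is the integral of Eq. (B2) against the distribution of $\nu$ for exits to the right. This is a Laplace transform in $1/\ell$, so it determines that distribution uniquely. It suffices to verify the solution

$$
P_u(\nu)=\frac{(1-u)^{-5/6}\,\nu^{-1/6}}{B(\frac16,\frac16)\,\Gamma(\frac56)}\int_0^u dw\,w^{-5/6}\,e^{-\nu(1-w)/(1-u)} . \tag{B3}
$$

Set $\beta=1/(1-u)$ and $\alpha=\beta+1/\ell$. Integrating the product of Eqs. (B2) and (B3) over $\nu$ gives

$$
\frac{\Gamma(\frac76)\,(1-u)^{-5/6}\,\ell^{-4/3}}{B(\frac16,\frac16)\,\Gamma(\frac56)\,\Gamma(\frac13)}\int_0^u dw\,w^{-5/6}(\alpha-\beta w)^{-7/6}.
$$

The integral equals $6u^{1/6}(\alpha-\beta u)^{-1/6}/\alpha$, where

$$
\alpha-\beta u=\frac{1+\ell}{\ell},\qquad \alpha=\frac{1-u+\ell}{\ell(1-u)}.
$$

The numerical factors combine to $1/[\Gamma(\frac16)\Gamma(\frac56)]=1/2\pi$, and we recover Eq. (B1).

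Kummer's transformation turns Eq. (B3) into Eq. (18). Integrating Eq. (B3) over $\nu$ gives $I_u(\frac16,\frac16)$, which proves Eq. (19).

## Appendix C: The Gaussian path integral

We need the average of $\exp[-\lambda\int_0^\theta\eta^2\,d\theta'+j\eta'(\theta)]$, where $\eta'=B_x$. The corresponding action is

$$
\mathcal A=\int_0^\theta d\theta'\,\Big(\tfrac12\eta''^2+\lambda\eta^2\Big)-j\eta'(\theta).
$$

It is quadratic, so the average equals $e^{-\mathcal A}$ on the stationary path, multiplied by its value at $\eta_0=j=0$. That value is $D^{-1/2}$ [14].

The stationary path obeys $\eta''''=-4\kappa^4\eta$, with

$$
\eta(0)=\eta_0,\qquad \eta'(0)=0,\qquad \eta''(\theta)=j,\qquad \eta'''(\theta)=0 .
$$

Define $f_0=\cosh z\cos z$ and $f_{k+1}(z)=\int_0^zf_k$. Explicitly,

$$
f_1=\tfrac12(\cosh z\sin z+\sinh z\cos z),\qquad f_2=\tfrac12\sinh z\sin z,\qquad f_3=\tfrac14F,
$$

and $f_0'=-4f_3$. The path is $\eta=\eta_0f_0+c_2f_2+c_3f_3$, with argument $\kappa\theta'$. The conditions at the end point read

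$$
c_2f_0+c_3f_1=\frac{j}{\kappa^2}+4\eta_0f_2,\qquad -4c_2f_3+c_3f_0=4\eta_0f_1 .
$$

We use the identities

$$
\begin{aligned}
f_0^2+4f_1f_3&=D, & f_0f_1+4f_2f_3&=\tfrac12E,\\
f_1^2-2f_0f_2&=4f_3^2, & f_0^2+8f_1f_3-4f_2^2&=1 .
\end{aligned}
$$

They give $c_3=(2E\eta_0+Fj/\kappa^2)/D$ and $\eta'(\theta)=Vj+m\eta_0$. Integrating the action by parts,

$$
\mathcal A=\tfrac12\eta_0\kappa^3c_3-\tfrac12j\,\eta'(\theta)=\lambda V\eta_0^2-jm\eta_0-\tfrac12Vj^2 .
$$

The weighted law of $v_x$ is thus Gaussian, with mean $m\eta_0$, variance $V$ and total weight $D^{-1/2}e^{-\lambda V\eta_0^2}$. Multiplying by $e^{-\lambda\theta}$ and by the density of the independent component $v_y$ gives Eq. (24).

## Appendix D: The late-time third moment

Let $\boldsymbol\Phi_s(\mathbf R,\mathbf p)$ be the average of $\delta\hat q\,\mathbf p$ after propagation for a time $s$ in the uniform medium, starting from $(\mathbf R,\mathbf p)$. With $\gamma=\hat q_0/12\omega^2$,

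$$
\boldsymbol\Phi_s=\int\frac{d^2\mathbf k}{(2\pi)^2}\,\widetilde{\delta\hat q}(\mathbf k)\Big(\mathbf p+\frac{i\hat q_0s^2}{4\omega}\mathbf k\Big)\,e^{i\mathbf k\cdot(\mathbf R+s\mathbf p/\omega)-\gamma k^2s^3}. \tag{D1}
$$

We put $U=\boldsymbol\Phi_{T-t}$ in Eq. (3), integrate over $T$, and use Eq. (28). This gives

$$
\mathbf S^\infty=2\int_0^\infty ds\,\boldsymbol\Phi_s(\mathbf x,\mathbf 0)+\frac12\int_0^\infty dt\,\Big\langle\delta\hat q\int_0^\infty ds\,\nabla_{\mathbf p}^2\boldsymbol\Phi_s\Big\rangle_t . \tag{D2}
$$

In the first term, the $s$ integral leaves

$$
2\omega\int\frac{d^2\mathbf k}{(2\pi)^2}\,\widetilde{\delta\hat q}(\mathbf k)\,\frac{i\mathbf k}{k^2}\,e^{i\mathbf k\cdot\mathbf x},
$$

which is the Coulomb field in Eq. (31).

In the second term, $\nabla_{\mathbf p}^2$ replaces the bracket in Eq. (D1) by

$$
\frac{2is\,\mathbf k}{\omega}-\frac{i\hat q_0s^4k^2\,\mathbf k}{4\omega^3}-\frac{s^2k^2\,\mathbf p}{\omega^2}.
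$$

After integration over $s$, the first two pieces are bounded absolutely by $Ck^{-1/3}$ and the third by $C|\mathbf p|$. Together with Eq. (29), these bounds justify the exchange of integrals in Eq. (D2).

The third piece also oscillates. The function $s^2k^2e^{-\gamma k^2s^3}$ vanishes at both ends and has total variation $Ck^{2/3}$. One integration by parts therefore improves its bound to

$$
C|\mathbf p|\min\Big(1,\frac{k^{2/3}}{|\mathbf k\cdot\mathbf p|}\Big)\le C\,|\mathbf p|^{1/2}\,k^{-1/6}\,|\cos\varphi|^{-1/2},
$$

where $\varphi$ is the angle between $\mathbf k$ and $\mathbf p$. All these bounds are integrable against $(1+k)^{-3}d^2\mathbf k$, so

$$
\Big|\int_0^\infty ds\,\nabla_{\mathbf p}^2\boldsymbol\Phi_s\Big|\le C\,\|\delta\hat q\|\,\big(1+|\mathbf p|^{1/2}\big).
$$

Inserting this and Eq. (4) into Eq. (D2), and integrating over $\mathbf p$, we obtain

$$
|\boldsymbol{\mathcal E}|\le C\,\|\delta\hat q\|\int d^2\mathbf R\,|\delta\hat q(\mathbf R)|\int_0^\infty dt\,\big(t^{-3}+t^{-11/4}\big)\,e^{-c(\mathbf R-\mathbf x)^2/t^3}.
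$$

The time integral gives Eq. (32).
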